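# ON CANONICAL VARIABLES OF THE ISHIMORI MAGNET IN ALL TOPOLOGICAL SECTORS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The Ishimori magnet [1] is the integrable spin system

$$
{\bf S}_t={\bf S}\wedge({\bf S}_{xx}+\alpha^2{\bf S}_{yy})+u_y{\bf S}_x+u_x{\bf S}_y,\qquad
u_{xx}-\alpha^2u_{yy}=-2\alpha^2\rho, \tag{1.1}
$$

where $|{\bf S}|=1$ and $\rho={\bf S}\cdot({\bf S}_x\wedge{\bf S}_y)$. The cases $\alpha^2=1$ and $\alpha^2=-1$ are denoted MI-I and MI-II. The topological charge and the exchange energy are

$$
Q_T=\frac1{4\pi}\int\rho,\qquad E=\frac12\int({\bf S}_x^2+{\bf S}_y^2). \tag{1.2}
$$

The Heisenberg and Landau–Lifshits magnets are Hamiltonian with respect to the spin bracket

$$
\{S_i({\bf r}),S_j({\bf r}')\}=-\varepsilon_{ijk}S_k\,\delta({\bf r}-{\bf r}'). \tag{1.3}
$$

Martina, Profilo, Soliani and Solombrino [3] gave a Hamiltonian formulation of a modified Ishimori model, in which one of the terms containing $u$ has the opposite sign. For (1.1) itself, Gutshabash [2] proposed canonical variables for the bracket (1.3) and a Hamiltonian. That derivation postulates the variational derivatives of $\nabla u$, see (4.13) and (4.22) in [2].

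The MI-II model is gauge equivalent to the focusing Davey–Stewartson II equation (DS-II). This was found by Lipovskii and Shirokov [4] and developed in [5–8]. The Hamiltonian theory of the Davey–Stewartson equations is also known [9, 10]. These facts do not yet give canonical variables for the magnet. The two differentiated fields used in [8] are tied by a constraint, and one of them alone does not determine ${\bf S}$. For example, the same field vanishes on all instantons, although instantons move. As far as we know, no Hamiltonian structure has been constructed for nonzero charge.

This paper proves the following.

1. Neither MI-I nor MI-II preserves any nonzero local Poisson bracket or local two-form. In particular, the Hamiltonian representation proposed in [2] cannot hold, whatever Hamiltonian is chosen.
2. In every sector $Q_T=n$, the MI-II model has canonical variables on an open, dense, invariant set, with no smallness condition. They consist of one complex field and $2|n|$ complex numbers. They separate the motion exactly into DS-II and a uniform motion of the instanton moduli.
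3. Near the vacuum, the resulting symplectic form is, up to a factor, the only invariant one with minimal nonlocality.
4. The canonical variables cover all configurations with $E<16\pi$ if $n=0$, and with $E<4\pi(|n|+2)$ if $n\ne0$. These constants are sharp.

Section 2 treats local brackets. In section 3 we construct the canonical variables and the Hamiltonian, and prove uniqueness. Section 4 contains the energy thresholds and some simple solutions. The Appendix verifies two identities connected with the Lax pair.

## 2. LOCAL POISSON BRACKETS

a). *Invariant local structures.*

In the stereographic variable $w=(S_1+iS_2)/(1+S_3)$, the system (1.1) reads

$$
w_t=X(w):=i(w_{xx}+\alpha^2w_{yy})-\frac{2i\bar w(w_x^2+\alpha^2w_y^2)}{1+|w|^2}+u_yw_x+u_xw_y, \tag{2.1}
$$

with $\rho=4\,{\rm Im}(\bar w_xw_y)/(1+|w|^2)^2$. In this section $w$ is a small element of the Schwartz space $\mathcal S$. The field $u$ is found by convolution with any fixed tempered fundamental solution.

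Put $\langle Y,Z\rangle={\rm Re}\int\bar YZ$. A *local structure* is a skew-symmetric real-linear differential operator $J(w)$ whose coefficients are real-analytic functions of $w$ and finitely many of its derivatives, near $w=0$. It defines a two-form $\langle Y,JZ\rangle$, or a bracket $\langle\delta F,J\,\delta G\rangle$. The bracket (1.3) corresponds to $J={\rm const}\cdot i(1+|w|^2)^2$.

Let a prime denote the derivative in $w$. Invariance under the flow means

$$
J'[X]+X'^*J+JX'=0\quad\text{(form)},\qquad J'[X]=X'J+JX'^*\quad\text{(bracket)}. \tag{2.2}
$$

A Hamiltonian flow preserves its symplectic form or Poisson bracket, whether or not the Hamiltonian is local.

**Theorem 1.** *Let $\alpha^2=\pm1$. A local structure satisfying either of the equations (2.2) is zero.*

b). *Proof.*

We use Fourier symbols, in the spirit of Zakharov and Schulman [11]. Put

$$
h(k)=k_x^2+\alpha^2k_y^2,\qquad m(k)=k_x^2-\alpha^2k_y^2,\qquad k^\pm=k_x\pm\alpha k_y .
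$$

Expand $J=J_0+J_1+\dots$ and $X=X_1+X_3+\dots$ in powers of $w$. Suppose that $J\neq0$, and let $J_j$ be its lowest nonzero term.

By (2.2), the $(j+2)$-linear form $\langle Y,J_j(w)Z\rangle$ is invariant under the linear flow $X_1$. Split this form according to which arguments are conjugated. Each part has a symbol on the subspace $k_1+\dots+k_{j+2}=0$, and this symbol is annihilated by multiplication by $\sum\pm h(k_i)$.

A nondegenerate quadratic form cannot vanish on a subspace of more than half the dimension. So the multiplier vanishes identically only if $j=0$, and then only if the two signs are opposite. Hence $j=0$, and $J_0$ is a Fourier multiplier $i\mu(k)$ with a nonzero real polynomial $\mu$.

Let the factors $w,\bar w,w$ in $X_3$ have frequencies $a,-c,b$. The terms containing $u$ have the symbol

$$
T(a,c,b)=-4i\alpha^2\,\frac{(l_xc_y-l_yc_x)(l_yb_x+l_xb_y)}{m(l)},\qquad l=a-c, \tag{2.3}
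$$

wherever $m(l)\neq0$. The remaining terms have a polynomial symbol.

Now take the part of (2.2) which is quadratic in $w$. We consider its complex-linear component from the frequency $a=c+l$ to the frequency $d=b+l$, with $w$ and $\bar w$ at the frequencies $b$ and $-c$. Let $\sigma$ be the corresponding symbol of $J_2$, and let $h(\cdot,\cdot)$ be the bilinear form of $h$. Testing on functions whose Fourier transforms are supported near generic points gives, for a two-form,

$$
\mu(d)\,[T(a,c,b)+T(b,c,a)]-\mu(a)\,[T(d,b,c)+T(c,b,d)]+2h(l,b-c)\,\sigma=\text{polynomial}. \tag{2.4}
$$

For a bracket, $\mu(a)$ and $\mu(d)$ change places, and the sign of the term with $\sigma$ plays no role.

This is an identity of rational functions of the independent variables $b,c,l$, so it holds for complex values as well. Only $T(a,c,b)$ and $T(d,b,c)$ have the denominator $m(l)$. Multiply by $m(l)$ and put $l=(\alpha,1)$, so that $m(l)=0$. Since $\sigma$ is a polynomial, we obtain for a two-form

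$$
R(b,c):=\mu(b+l)\,c^-b^+-\mu(c+l)\,b^-c^+=0. \tag{2.5}
$$

Taking $c^+=0$ gives $\mu\equiv0$. For a bracket we obtain $\mu(c+l)c^-b^+=\mu(b+l)b^-c^+$, and taking $b^-=0$ again gives $\mu\equiv0$. This contradiction proves the theorem. ∎

## 3. ISHIMORI-II MAGNET

From now on $\alpha^2=-1$, and $u$ is normalized by $\nabla u\to0$ at infinity.

a). *Phase space and spinor representation.*

Let $z=x+iy$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, and

$$
C\chi(z)=\frac1\pi\int\frac{\chi(\zeta)}{z-\zeta}\,d^2\zeta,\qquad \mathcal X=C\mathcal S,\qquad \mathcal A=\mathbb C[z]\oplus\mathcal X .
$$

We give $\mathcal X$ the topology of $\mathcal S$. By Liouville's theorem, $\mathcal A$ consists of the smooth functions $f$ of polynomial growth with $\bar\partial f\in\mathcal S$. It is an algebra closed under $\partial$. Its elements have differentiable asymptotic expansions in decreasing powers of $z$. We write $[f]_+$ for the polynomial part of $f$.

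For $n\ge0$, let $M_n$ be the set of smooth fields ${\bf S}$ of charge $n$ for which $w$ coincides with an element of $\mathcal X$ near infinity. It contains all fields of charge $n$ equal to $(0,0,1)$ outside a compact set, and all $n$-instantons with this limit at infinity. Continuity and smoothness in parameters refer to ${\bf S}\in C^\infty_{\rm loc}$ together with this element of $\mathcal X$.

The symmetry $y\to-y$, $u\to-u$ reverses the charge. We define $M_{-n}$ as the mirror image of $M_n$, so it suffices to treat $n\geq0$.

For $\psi=(f,g)$ put

$$
L_q\psi=(\bar\partial f+q\bar g,\ \bar\partial g-q\bar f),\qquad N=|f|^2+|g|^2 .
$$

This is the Dirac operator of DS-II. The representation $w=g/f$ goes back to [1]. The solutions of $L_q\psi=0$ are preserved by

$$
(f,g)\mapsto(cf,\bar cg),\quad c\in\mathbb C,\qquad\text{and}\qquad (f,g)\mapsto(-g,f). \tag{3.1}
$$

Differentiating $N$ for such a solution gives

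$$
N_z=\bar ff_z+\bar gg_z,\qquad N_{z\bar z}=|f_z|^2+|g_z|^2-|q|^2N. \tag{3.2}
$$

Hence, wherever $N\ne0$,

$$
(\log N)_{z\bar z}=|p|^2-|q|^2,\qquad p=\frac{fg_z-gf_z}{N},\qquad q=\frac{fg_{\bar z}-gf_{\bar z}}{N}. \tag{3.3}
$$

**Lemma 1.** *The formula $w=g/f$ is a bijection, smooth in both directions, between $M_n$ and the triples $q\in\mathcal S$, $f,g\in\mathcal A$ such that*

$$
L_q\psi=0,\qquad N>0,\qquad f=z^n+O(|z|^{n-1}),\qquad g=O(|z|^{n-1}). \tag{3.4}
$$

*Moreover, $u=2\log N$ up to a constant, and*

$$
E=4\pi n+8\|q\|^2,\qquad \|q\|^2:=\int|q|^2 . \tag{3.5}
$$

*Proof.* The plane is contractible, so $w=g_0/f_0$ with smooth $f_0,g_0$ having no common zero. Let $n'$ be the winding number of $f_0$ on large circles. Multiplying both functions by a nonvanishing factor, we may assume $f_0=z^{n'}$ near infinity. Put

$$
\psi=e^\lambda(f_0,g_0),\qquad \lambda=-C\,\frac{\bar f_0\bar\partial f_0+\bar g_0\bar\partial g_0}{|f_0|^2+|g_0|^2}\in\mathcal X. \tag{3.6}
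$$

Then $\bar f\bar\partial f+\bar g\bar\partial g=0$. This means that $L_q\psi=0$, with $q\in\mathcal S$ given by (3.3).

We have $|p|=|w_z|/(1+|w|^2)$ and $|q|=|w_{\bar z}|/(1+|w|^2)$. Therefore

$$
\rho=4(|p|^2-|q|^2)=\triangle\log N,\qquad E=4\int(|p|^2+|q|^2).
$$

Computing the flux of $\nabla\log N$ at infinity gives $Q_T=n'$, so $n'=n$. The formulas for $u$ and $E$ follow.

Two spinors satisfying (3.4) with the same $w$ differ by an entire factor tending to $1$, so they coincide. Conversely, (3.4) defines an element of $M_n$, because $w_{\bar z}=qN/f^2$. Locally in any parameters, each step can be carried out smoothly. ∎

To describe the motion, put $V=2\partial C|q|^2=O(|z|^{-2})$ and $K=(\partial_x^2-\partial_y^2)\triangle^{-1}$. Define

$$
B\psi=2i\big(f_{zz}+Vf+q\bar g_{\bar z}-q_{\bar z}\bar g,\ \ g_{zz}+Vg-q\bar f_{\bar z}+q_{\bar z}\bar f\,\big), \tag{3.7}
$$

$$
D(q)=2i\big(q_{zz}+q_{\bar z\bar z}+(V+\bar V)q\big)=i(q_{xx}-q_{yy})+8iqK|q|^2 . \tag{3.8}
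$$

The equation $q_t=D(q)$ is DS-II. It conserves $\|q\|$, and hence $E$. The Appendix shows that

$$
L_qB\psi+D(q)\,(\bar g,-\bar f)=\tilde BL_q\psi \tag{3.9}
$$

for every smooth $\psi$, where $\tilde B$ is a differential operator preserving $\mathcal S^2$. It also shows that, when $L_q\psi=0$ and $u=2\log N$,

$$
f^2X(w)=f\,(B\psi)_2-g\,(B\psi)_1 . \tag{3.10}
$$

**Lemma 2.** *A smooth curve in $M_n$ satisfies (1.1) at a given instant if and only if $\psi_t=B\psi$ at that instant. In this case $q_t=D(q)$.*

*Proof.* By (3.10), equation (1.1) means that $\psi_t-B\psi=\kappa\psi$ for some smooth function $\kappa$. Near the zeros of $f$ we use the second symmetry in (3.1), which is a rotation of the sphere and commutes with $B$.

Apply $L_q$ to this relation, using (3.9) and the time derivative of $L_q\psi=0$. We obtain

$$
\kappa_{\bar z}\,(f,g)+\big[(\bar\kappa-\kappa)q+q_t-D(q)\big](\bar g,-\bar f)=0 .
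$$

The two vectors are linearly independent, so $\kappa$ is entire. By (3.4), $\kappa$ tends to zero at infinity. Thus $\kappa=0$ and $q_t=D(q)$. ∎

b). *Regular configurations.*

A *zero mode* of $q$ is a nonzero solution $\psi\in\mathcal X^2$ of $L_q\psi=0$. We call $q$, and the corresponding ${\bf S}$, *regular* if there is no zero mode. Let $M_n^*\subset M_n$ be the set of regular configurations.

Let $C_0$ be the space of continuous functions vanishing at infinity. Then

$$
CL_q=1+A_q,\qquad A_q\psi=\big(C(q\bar g),-C(q\bar f)\big).
$$

The operator $A_q$ is compact on $C_0^2$ by the Arzelà–Ascoli theorem. Its norm is at most ${\rm const}\cdot\sup(1+|z|)^3|q|$. If $\psi\in C_0^2$ and $(1+A_q)\psi\in\mathcal X^2$, elliptic regularity gives $\psi\in\mathcal X^2$.

The Fredholm alternative now shows that the regular potentials form an open set. On this set $L_q:\mathcal X^2\to\mathcal S^2$ has an inverse which depends smoothly on $q$.

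**Lemma 3.** *The set $M_n^*$ is open and dense in $M_n$, and is invariant under the MI-II flow.*

*Proof.* Openness follows from Lemma 1.

To prove density, let $\psi$ be the spinor of ${\bf S}$. Put $\psi_1=(z^n,1)$ if $n\ge1$, and $\psi_1=(1,0)$ if $n=0$. Consider

$$
\psi^s=(1-s)\psi+s\psi_1+s(1-s)e^{-|z|^2}c,\qquad s\in[0,1],\quad c\in\mathbb C^2 .
$$

The vectors $c$ for which $\psi^s(z)=0$ at some $(s,z)$ lie in a smooth image of a three-dimensional manifold. They form a null set, and we choose $c$ outside it. The ratio of the components of $\psi^s$ then defines a smooth curve in $M_n$.

By (3.3) and (3.6), the potential $q^s$ of this curve is real-analytic in $s$ in the norm $\sup(1+|z|)^3|\cdot|$. Also $q^1=0$. The analytic Fredholm theorem [12] says that an analytic family of operators "identity plus compact" which is invertible at one point is invertible off a discrete set. Hence $q^s$ is regular for all small $s>0$.

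To prove invariance, we use the standard bordering of a Fredholm operator [13]. Let $q(t)$ solve DS-II, write $L=L_{q(t)}$, and suppose that $\ker L$ has real dimension $d>0$ at $t=t_1$. Choose linear maps $\iota:\mathbb R^d\to\mathcal S^2$ and $\varpi:C_0^2\to\mathbb R^d$, with $\varpi$ bounded, such that

$$
(\phi,\eta)\mapsto(L\phi-\iota\eta,\ \varpi\phi)
$$

is invertible at $t_1$. It is then invertible near $t_1$.

Define $\Xi(t):\mathbb R^d\to\mathcal X^2$ and a matrix $\Lambda(t)$ by $L\Xi=\iota\Lambda$ and $\varpi\Xi=1$. Then $\ker L=\Xi\ker\Lambda$, so $\Lambda(t_1)=0$. Let $\Pi\chi$ be the $\eta$-component of the preimage of $(\chi,0)$. Then the relation $L\phi-\iota\eta=\chi$ implies $\eta=\Pi\chi+\Lambda\varpi\phi$.

Differentiating $L\Xi=\iota\Lambda$ and using (3.9) gives $L(\Xi_t-B\Xi)-\iota\Lambda_t=-\tilde B\iota\Lambda$. Therefore

$$
\Lambda_t=-(\Pi\tilde B\iota)\Lambda-\Lambda(\varpi B\Xi).
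$$

This is a linear homogeneous equation, so $\Lambda=0$ near $t_1$. Thus the regular times and the nonregular times both form open sets, and one of these sets is empty. ∎

c). *Canonical variables and the Hamiltonian.*

Put $F=[f]_+$ and $G=[g]_+$. The polynomial $F$ is monic of degree $n$, and $\deg G<n$.

For regular $q$, every such pair determines exactly one solution of $L_q\psi=0$ in $\mathcal A^2$, namely

$$
\psi=(F,G)-L_q^{-1}(q\bar G,-q\bar F).
$$

The condition $N>0$ is open, since $N/(1+|z|)^{2n}$ depends continuously on $(q,F,G)$ in the uniform norm and tends to $1$ at infinity. So $(q,F,G)$ are coordinates on $M_n^*$.

They cease to be coordinates at every nonregular point. Indeed, adding a small multiple of a zero mode to $\psi$ changes ${\bf S}$ but leaves $(q,F,G)$ fixed.

Taking polynomial parts in Lemma 2 gives

$$
F_t=\mathcal BF,\qquad G_t=\mathcal BG,\qquad \mathcal BP:=2i\big(P''+[VP]_+\big). \tag{3.11}
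$$

These equations are still coupled to $q$. We remove the coupling with the Jost solutions of DS-II [14].

For small $k\in\mathbb C$, the potential $q_k=e^{\bar k\bar z-kz}q$ is regular. Let $(a,b)\in(1+\mathcal X)\times\mathcal X$ solve $L_{q_k}(a,b)=0$. This solution is smooth in $(k,\bar k)$, and $\psi^k=(f^k,g^k)=e^{kz}(a,b)$ solves $L_q\psi^k=0$.

Define a linear operator $W=W_q$ on polynomials by

$$
Wz^j=\big[\partial_k^jf^k\big|_{k=0}\big]_+ , \tag{3.12}
$$

where $\partial_k$ is the Wirtinger derivative. The right-hand side is monic of degree $j$, so $W$ is triangular with unit diagonal.

Let $q$ solve DS-II and put

$$
Z=\psi^k_t-B\psi^k+(2ik^2f^k,\,-2i\bar k^2g^k).
$$

By (3.1) and (3.9), $L_qZ=0$. The terms $2ik^2a$ cancel in the first component, so $e^{-kz}Z\in\mathcal X^2$. Since $q_k$ has no zero mode, $Z=0$.

Apply $\partial_k^j$ at $k=0$ to the first component of $Z$ and take the polynomial part. This gives

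$$
W_t=\mathcal BW-2iW\partial^2 .
$$

Consequently, for $F^\circ=W^{-1}F$ and $G^\circ=W^{-1}G$, the equations (3.11) are equivalent to the free equations

$$
F^\circ_t=2iF^\circ_{zz},\qquad G^\circ_t=2iG^\circ_{zz}. \tag{3.13}
$$

Write $F^\circ=\mathfrak f(\partial)z^n$ and $G^\circ=\mathfrak g(\partial)z^n$. Here $\mathfrak f,\mathfrak g$ are polynomials modulo $k^{n+1}$, with $\mathfrak f(0)=1$ and $\mathfrak g(0)=0$. Define $\theta,I\in\mathbb C^n$ by

$$
\log\mathfrak f(k)=\sum_{j=1}^n\theta_jk^j,\qquad \frac{\mathfrak g(k)}{\mathfrak f(k)}=\sum_{j=1}^nI_jk^j\pmod{k^{n+1}}. \tag{3.14}
$$

**Theorem 2.** *The map ${\bf S}\mapsto(q,\theta,I)$ is a bijection, smooth in both directions, of the open dense invariant set $M_n^*$ onto an open subset of $\mathcal S\times\mathbb C^{2n}$. Define a Poisson bracket whose only nonzero relations are*

$$
\{q(z),\bar q(z')\}=-i\delta(z-z'),\qquad \{\theta_j,\bar\theta_j\}=\{I_j,\bar I_j\}=-i. \tag{3.15}
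$$

*Then MI-II on $M_n^*$ is equivalent to Hamilton's equations $\xi_t=\{\xi,H\}$, where*

$$
H=H_0-4\,{\rm Re}\,\theta_2,\qquad H_0=\int\big(|q_x|^2-|q_y|^2-4|q|^2K|q|^2\big). \tag{3.16}
$$

*The term with $\theta_2$ is absent for $n\le1$.*

*Proof.* At fixed regular $q$, the map $(F,G)\mapsto(\theta,I)$ is a polynomial bijection with polynomial inverse. Its coefficients depend smoothly on $q$. This proves the first assertion.

Hamilton's equations say that $q_t=D(q)$, that $(\theta_2)_t=2i$, and that all other $\theta_j$ and all $I_j$ are constant. The equations for $\theta$ and $I$ are equivalent to $\mathfrak f_t=2ik^2\mathfrak f$ and $\mathfrak g_t=2ik^2\mathfrak g$, which is (3.13). Hence every solution of MI-II satisfies Hamilton's equations.

Conversely, Hamilton's equations imply DS-II and (3.11). Then $\psi_t-B\psi$ is annihilated by $L_q$ and has zero polynomial part. It vanishes by regularity, and Lemma 2 gives (1.1). ∎

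The functional $H_0$ can be written in the original variables. Put $\tau={\bf S}_x+{\bf S}\wedge{\bf S}_y$, so that $|\tau|=4|q|$, and put

$$
\mathcal D_x\tau=\tau_x-({\bf S}\cdot\tau_x){\bf S}-\tfrac12u_y\,{\bf S}\wedge\tau,\qquad
\mathcal D_y\tau=\tau_y-({\bf S}\cdot\tau_y){\bf S}+\tfrac12u_x\,{\bf S}\wedge\tau .
$$

Differentiating $q=f^2w_{\bar z}/N$ with the help of (A.2) gives $4|q_x|=|\mathcal D_x\tau|$ and $4|q_y|=|\mathcal D_y\tau|$. Thus

$$
H_0=\frac1{16}\int\big(|\mathcal D_x\tau|^2-|\mathcal D_y\tau|^2\big)-\frac1{64}\int|\tau|^2K|\tau|^2 . \tag{3.17}
$$

Unlike the Hamiltonian proposed in [2], it contains second derivatives of ${\bf S}$.

Translations and spin rotations about the vacuum axis are canonical transformations. A translation by $z_0$ translates $q$ and $a$, and conjugates $W$ by the shift. Its only effect on the moduli is therefore $\theta_1\to\theta_1-z_0$. A rotation multiplies $q$ and $I$ by a common phase and fixes $a$, $W$ and $\theta$.

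d). *Uniqueness of the symplectic form.*

For small $w\in\mathcal S$, the symplectic form of (3.15) is a constant multiple of

$$
\Omega(Y,Z)={\rm Im}\int\overline{q'[Y]}\,q'[Z],\qquad q=\frac{e^{\lambda-\bar\lambda}w_{\bar z}}{1+|w|^2},\qquad \lambda=-C\frac{\bar ww_{\bar z}}{1+|w|^2}. \tag{3.18}
$$

Call a translation-invariant two-form *minimally nonlocal* if it has the following three properties.

- Its Taylor coefficients $J_j$ at $w=0$ have locally integrable symbols of polynomial growth.
- The coefficient $J_0$ is a differential operator.
- Each term of $J_2$ contains $\triangle^{-1}$ at most once, applied to a bilinear differential expression.

In the notation of (2.4), the last condition gives

$$
\sigma=\frac{P_1}{m(l)}+\frac{P_2}{m(b-c)}+\frac{P_3}{m(a+b)}
$$

with polynomials $P_i$. The form $\Omega$ belongs to this class. Indeed, its singular factors are $1/l^\pm$, where the vectors $l$ are sums over disjoint groups of frequencies which do not exhaust all the arguments.

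**Theorem 3.** *The Taylor series of any minimally nonlocal two-form invariant under MI-II is a constant multiple of that of $\Omega$.*

*Proof.* As in section 2, $J_0=i\mu(k)$ with a real polynomial $\mu$, possibly zero. Multiply (2.4) by $m(l)$ and put $l=(\alpha,1)$. Since $h(l,b-c)=\alpha(b-c)^+$, we now find that $R(b,c)$ is divisible by $b^+-c^+$. Hence

$$
\mu(b+l)\,c^-=\mu(c+l)\,b^-\qquad\text{whenever } b^+=c^+ .
$$

As $l^-=0$, this gives $\mu(k)=k^-\mu_1(k^+)$ with a polynomial $\mu_1$. Replacing $\alpha$ by $-\alpha$ gives $\mu(k)=k^+\mu_2(k^-)$. Therefore $\mu={\rm const}\cdot|k|^2$.

The form $\Omega$ is invariant by Lemma 2, and its own polynomial $\mu$ is a nonzero multiple of $|k|^2$. Subtract a multiple of $\Omega$ so that $J_0=0$. The lowest-term argument of section 2 applies to locally integrable symbols, and shows that every $J_j$ vanishes. ∎

## 4. ENERGY THRESHOLDS AND SIMPLE SOLUTIONS

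**Theorem 4.** *The infimum of $E$ over $M_n\setminus M_n^*$ equals $16\pi$ for $n=0$, and $4\pi(|n|+2)$ for $n\ne0$.*

a). *Lower bounds.*

The next lemma is a planar version of a special case of the quaternionic Plücker inequality of Ferus, Leschke, Pedit and Pinkall [15]. We include a direct proof.

**Lemma 4.** *Let $q$ be smooth and $O(|z|^{-2})$. Suppose that $\psi\ne0$ is smooth, $L_q\psi=0$, and $|\psi|=O(|z|^{-\nu})$ with $\nu>0$. Then $\|q\|^2\ge\pi\nu$.*

*Proof.* By (3.2) and the Cauchy–Schwarz inequality, $\triangle\log(N+\delta)\ge-4|q|^2$ for every $\delta>0$. Put

$$
U(z)=\frac2\pi\int\log|z-\zeta|\,|q(\zeta)|^2d^2\zeta .
$$

Then $\triangle U=4|q|^2$ and $U\le\frac2\pi\|q\|^2\log(1+|z|)+{\rm const}$. The function $(N+\delta)e^U$ is subharmonic, because its logarithm is. Letting $\delta\to0$ shows that $Ne^U$ is subharmonic.

If $\|q\|^2<\pi\nu$, this function tends to zero at infinity. It then vanishes by the maximum principle, which is a contradiction. ∎

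A zero mode is $O(|z|^{-1})$. So (3.5) gives $E\ge4\pi(n+2)$ for every nonregular configuration.

For $n=0$ we improve this bound by a Darboux transformation. Let $(f_0,g_0)$ be a zero mode. Introduce the rows $r_1=(f,-g)$ and $r_2=(\bar g,\bar f)$, built from the spinor of ${\bf S}$. They are orthogonal, have squared length $N$, and satisfy

$$
\bar\partial r_1=-qr_2,\qquad \partial r_2=\bar qr_1,\qquad \partial r_1=\frac{N_z}Nr_1-pr_2,\qquad \bar\partial r_2=\frac{N_{\bar z}}Nr_2+\bar pr_1 .
$$

Define a column $\Phi$ by $r_1\Phi=f_0$ and $r_2\Phi=\bar g_0$. The Dirac equation for the zero mode becomes $r_1\Phi_{\bar z}=r_2\Phi_z=0$.

Put $f_1=r_1\Phi_z$ and $\bar g_1=r_2\Phi_{\bar z}$. Then

$$
\bar\partial f_1=r_1\Phi_{z\bar z}=-(\partial r_1)\Phi_{\bar z}=p\bar g_1,\qquad
\partial\bar g_1=r_2\Phi_{z\bar z}=-(\bar\partial r_2)\Phi_z=-\bar pf_1 .
$$

Thus $L_{-p}(f_1,g_1)=0$. This solution is nonzero, since otherwise $\Phi$ would be constant, and hence zero.

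For $n=0$, the rows $r_1,r_2$ tend to the standard basis and their gradients are $O(|z|^{-2})$. Consequently $p$, $f_1$ and $g_1$ are all $O(|z|^{-2})$. Lemma 4 gives $\|p\|^2\ge2\pi$. Zero charge means $\|p\|=\|q\|$, so $E\ge16\pi$.

b). *Sharpness.*

Let $z=re^{i\varphi}$, $\kappa\in\{0,1\}$ and $R>1$. Choose a smooth function $\gamma(r)$ equal to $\arctan r^{\kappa+1}$ for $r\le R$, and to $\pi/2$ for $r\ge2R$. On $[R,2R]$ we require $|\gamma-\pi/2|+r|\gamma'|\le{\rm const}/R$. Put

$$
q=v(r)e^{i\kappa\varphi},\qquad v=\frac{\gamma'}2+\frac{(\kappa+1)\sin2\gamma}{4r}. \tag{4.1}
$$

For $r\le R$ we have $q=(\kappa+1)z^\kappa/(1+r^{2\kappa+2})$. Hence $q\in C_c^\infty$, and $\|q\|^2\to(\kappa+1)\pi$ as $R\to\infty$. For $\kappa=0$, this is a truncation of the lump of [14].

Direct substitution shows that

$$
(f_0,g_0)=A(r)\big(e^{i\kappa\varphi}\cos\gamma,\ e^{-i\varphi}\sin\gamma\big),\qquad \frac{A'}A=\frac{\kappa\cos^2\gamma-\sin^2\gamma}{r},
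$$

solves the Dirac equation. For $r\le R$ it equals $z^\kappa(1,\bar z^{\kappa+1})/(1+r^{2\kappa+2})$, and for $r\ge2R$ it equals $(0,{\rm const}/z)$. So it is a zero mode. It remains to realize $q$ by an element of $M_n$.

For $n=0$, take $\kappa=1$ and

$$
\psi=(\cos\beta,\sin\beta),\qquad \beta(r)=-2\int_r^\infty v .
$$

Near the origin, $\beta=2\arctan r^2+{\rm const}$. This spinor is therefore smooth, and it satisfies (3.4). We obtain nonregular configurations with $E\to16\pi$.

For $n\ge1$, take $\kappa=0$. In the disc $r\le R$ there is the solution

$$
\frac{1}{1+r^2}\Big(z^n(n+1+nr^2),\ \bar z^{\,n+1}\Big).
$$

It has the form $(a(r)e^{in\varphi},\,b(r)e^{-i(n+1)\varphi})$, where the real functions $a,b$ satisfy

$$
a'=\frac{na}r-2vb,\qquad b'=-\frac{(n+1)b}r+2va .
$$

Continue it to all $r$ by these linear equations. For $r\ge2R$ it equals $(cz^n,c'z^{-n-1})$. If $c=0$, Lemma 4 gives $\|q\|^2\ge2\pi$, which is false for large $R$. We may therefore divide by the real number $c$.

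Finally, add the decaying solution

$$
(c_1f_0-c_2g_0,\ \bar c_1g_0+\bar c_2f_0).
$$

For $\kappa=0$ the zero mode vanishes nowhere. So for each $z$, exactly one pair $(c_1,c_2)\in\mathbb C^2$ produces a zero of the sum at $z$, and this pair depends smoothly on $z$. For almost every $(c_1,c_2)$ the sum has no zeros, and hence satisfies (3.4).

By (3.5), these nonregular configurations have $E\to4\pi(n+2)$. Theorem 4 is proved. ∎

c). *Some simple solutions.*

1. If $q=0$, then $W=1$ and $w=G/F$. The equations (3.13) give the polynomial vortex solutions of Ishimori [1]. Theorem 2 extends this description to vortices interacting with arbitrary regular radiation.

2. For $n=1$, the equations (3.11) give $F_t=G_t=0$. The two moduli of a single instanton are exact integrals of motion, whatever the radiation.

3. For $n=2$, write $F=z^2+F_1z+F_0$. Since $V=-2\|q\|^2/(\pi z^2)+O(|z|^{-3})$, the equations (3.5) and (3.11) show that $F_1$ and $G$ are constant, and that

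$$
F_0(t)=F_0(0)+\frac{i(16\pi-E)}{2\pi}\,t . \tag{4.2}
$$

This law holds on all of $M_2$. Radiation slows the motion of the modulus $F_0$, stops it at $E=16\pi$, and reverses it at higher energies.

## 5. CONCLUSION

The Ishimori magnet has no local Hamiltonian structure. The MI-II model nevertheless has canonical variables in every topological sector, with the bracket (3.15) and the Hamiltonian (3.16). Their field part comes from the known gauge transformation. The new elements are the exact separation of the moduli, the determination of the domain of the coordinates with its sharp energy thresholds, and the nonexistence and uniqueness theorems.

Three questions are not settled here. Theorem 3 concerns a neighbourhood of the vacuum, and we do not claim that the bracket on the moduli is unique. We do not construct a nonlocal Hamiltonian structure for MI-I, where the boundary conditions for $u$ enter the problem. Finally, Theorem 2 holds as long as the solution stays in $M_n$, and does not assert global regularity. For instance, the solution $w=z/(z^2+4it)$ loses one unit of charge at $t=0$, although its canonical variables remain smooth there.

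## APPENDIX

The operators $L_q$ and $B$ form the usual Lax pair of DS-II. We verify the two identities used above in our normalization.

To prove (3.9), let $(\chi_1,\chi_2)=L_q\psi$. Then $f_{\bar z}=\chi_1-q\bar g$ and $\bar g_z=\bar\chi_2+\bar qf$. Substituting these relations, we find

$$
\begin{aligned}
\frac{(L_qB\psi)_1}{2i}&=f_{zz\bar z}+V_{\bar z}f+Vf_{\bar z}-q_{\bar z\bar z}\bar g-\bar Vq\bar g+|q|^2f_z-q\bar q_zf\\
&=\partial^2\chi_1+V\chi_1-2q_z\bar\chi_2-q\,\partial\bar\chi_2\\
&\quad+\big(V_{\bar z}-2(|q|^2)_z\big)f-\big(q_{zz}+q_{\bar z\bar z}+(V+\bar V)q\big)\bar g .
\end{aligned} \tag{A.1}
$$

The coefficient of $f$ vanishes by the definition of $V$. The coefficient of $\bar g$ is $-D(q)/(2i)$. This is the first component of (3.9), and the terms containing $\chi$ define $\tilde B$. The second component follows because $L_q$ and $B$ commute with $(f,g)\mapsto(-g,f)$.

To prove (3.10), let $L_q\psi=0$ and $u=2\log N$. By (3.2),

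$$
w_{\bar z}=\frac{qN}{f^2},\qquad \frac{f_z}f=\frac{u_z}2-\frac{\bar ww_z}{1+|w|^2},\qquad \frac{f_{\bar z}}f=-\frac{\bar ww_{\bar z}}{1+|w|^2}. \tag{A.2}
$$

Therefore

$$
\begin{aligned}
\frac{f(B\psi)_2-g(B\psi)_1}{2if^2}&=\frac{fg_{zz}-gf_{zz}+q_{\bar z}N-qN_{\bar z}}{f^2}\\
&=w_{zz}+\frac{2f_z}fw_z+w_{\bar z\bar z}+\frac{2f_{\bar z}}fw_{\bar z}-u_{\bar z}w_{\bar z}\\
&=w_{zz}+w_{\bar z\bar z}-\frac{2\bar w(w_z^2+w_{\bar z}^2)}{1+|w|^2}+u_zw_z-u_{\bar z}w_{\bar z}.
\end{aligned}
$$

The last expression equals $X(w)/(2i)$ for $\alpha^2=-1$.
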